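\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\PIso}{PIso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title{\textbf{\large\MakeUppercase{Isomorphisms of deformations and quantizations of Kleinian singularities via a degree inequality}}}
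\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Castellan proved that, for a Kleinian singularity of type $\mathbf A$ or $\mathbf D$, the groupoid of Poisson isomorphisms between deformations is isomorphic to the groupoid of isomorphisms between quantizations. We give a short elementary proof which treats both sides at once and uses no earlier classification of isomorphisms. It rests on one inequality of Shestakov--Umirbaev type. Outside type $\mathbf A$, the inequality forces every isomorphism to be filtered. In type $\mathbf A$, it lowers the degree of any isomorphism that is not. Together with Losev's results on filtered isomorphisms, it also proves Castellan's conjecture in type $\mathbf E$.
\end{abstract}

\section{Introduction}

A Poisson algebra and its quantization often have the same symmetries. The best known prediction of this kind, due to Belov-Kanel and Kontsevich \cite{BK}, compares automorphisms of a Weyl algebra with polynomial symplectomorphisms. This paper concerns an analogue for surface singularities.

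Let $V=\CC^2$ and let $\Gamma\subset SL(V)$ be a non-trivial finite group. The functions on the Kleinian singularity $V/\Gamma$ form a graded Poisson algebra $R=\CC[V]^\Gamma$. Its filtered Poisson deformations and its filtered quantizations are indexed by one parameter space $\MM$ (see \cite{CBH,Nam,Los}). We therefore have two groupoids with object set $\MM$. The arrows of $\PIso$ are all Poisson isomorphisms between deformations, and those of $\Iso$ are all $\CC$-algebra isomorphisms between quantizations. The arrows are not required to respect the filtrations.

\begin{conj}[Castellan \cite{Cas}]
For every Kleinian singularity, $\PIso\cong\Iso$.
\end{conj}

The main theorem of \cite{Cas} is that this holds in types $\mathbf A$ and $\mathbf D$. We reprove it in the following form (Theorems \ref{thm:A} and \ref{thm:D}). If a group $G$ acts on $\MM$, we write $G\ltimes\MM$ for the groupoid with one arrow $c\to gc$ for each $c\in\MM$ and $g\in G$.

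\begin{maintheorem}\label{main}
Let $V/\Gamma$ be of type $\mathbf{A_{n-1}}$ with $n\geq2$, or of type $\mathbf{D_n}$ with $n\geq 4$. There are a group $G$ acting on $\MM$ and isomorphisms of groupoids
\[
\PIso\;\cong\; G\ltimes\MM\;\cong\;\Iso
\]
that are the identity on objects. In particular, the Poisson automorphism group of the deformation with parameter $c$ and the automorphism group of the quantization with parameter $c$ are both isomorphic to the stabilizer of $c$ in $G$.
\end{maintheorem}

The group $G$ is an amalgamated free product in type $\mathbf A$. It is $S_3$ in type $\mathbf{D_4}$, and $\ZZ/2\ZZ$ in type $\mathbf{D_n}$ for $n\geq5$.

The proof in \cite{Cas} determines the two groupoids separately and then compares the answers. For quantizations it uses the classifications of Bavula and Jordan \cite{BJ} and of Levy \cite{Lev}. For deformations it first finds all isomorphisms of the underlying affine surfaces. In type $\mathbf A$ this relies on \cite{ML,BD}, and in type $\mathbf D$ on the birational geometry of a compactification, following Blanc \cite{Bla}. Type $\mathbf{A_1}$ is taken from \cite{Dix,Fle,NU}. We need none of these classifications. Our only input is the standard presentation of the algebras, together with the fact that their associated graded algebra is $R$.

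The idea is that both the Poisson bracket and the commutator lower degree by at least $2$. This limits how far an isomorphism can lower the degree of an element, in terms of the order of vanishing of its leading form at a single point of $V$ (Proposition \ref{prop:ineq}). If $\Gamma$ is not cyclic, an invariant form of degree $k$ vanishes to order at most $k/2$ along any line, and the following result drops out.

\begin{maintheorem}\label{filtered}
In types $\mathbf D$ and $\mathbf E$, every arrow of $\PIso$ and of $\Iso$ preserves the filtrations.
\end{maintheorem}

In type $\mathbf E$ this was expected in \cite{Cas}. Combined with results of Losev \cite{Los}, which play no part in the proof of Theorem \ref{main}, it settles the remaining cases.

\begin{maintheorem}\label{typeE}
The conjecture holds in types $\mathbf{E_6}$, $\mathbf{E_7}$ and $\mathbf{E_8}$.
\end{maintheorem}

Proposition \ref{prop:ineq} is an adaptation of the inequality of Shestakov and Umirbaev \cite{SU} for polynomial rings. The versions closest to ours are those of Kuroda \cite{Kur}, V\'en\'ereau \cite{Ven}, and Bonnet and V\'en\'ereau \cite[Section 4]{BV}. We borrow their induction on a multiplicity, with a bracket in place of a partial derivative. Our degree reduction in type $\mathbf A$ is modelled on the way such inequalities yield Jung's theorem, and the proof of Theorem \ref{filtered} was suggested by the Noether--Fano method. Arguments with leading forms in these algebras go back to Dixmier \cite{Dix} and are central in \cite{BJ,Lev}. Tikaradze \cite{Tik} noted that the method of \cite{BJ} carries over to the Poisson case. For automorphisms of the undeformed singularities, see \cite{Bla,Kol}. Excluding relations in an amalgam by the growth of degrees is classical, and is also the method of \cite{NU,Cas}.

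Section \ref{sec:ineq} contains the inequality and the proof of Theorem \ref{filtered}. Sections \ref{sec:A} and \ref{sec:D} prove Theorem \ref{main} in types $\mathbf A$ and $\mathbf D$. Type $\mathbf E$ is treated in the final remarks.

\section{A degree inequality}\label{sec:ineq}

\subsection{Filtrations and weights}

Write $\CC[V]=\CC[X,Y]$, with Poisson bracket $\{f,g\}$ a fixed non-zero multiple of $f_Xg_Y-f_Yg_X$. Fix $t\in\{0,1\}$. The letters $B,B'$ denote filtered deformations of $R=\CC[X,Y]^\Gamma$ if $t=0$, and filtered quantizations if $t=1$. The symbol $[\,,]$ denotes the Poisson bracket if $t=0$ and the commutator if $t=1$. An \emph{isomorphism} is a $\CC$-algebra isomorphism preserving $[\,,]$.

Thus $B$ has a filtration $F_kB$ with $\gr B=R$. A non-zero $a\in B$ has a degree $\deg a$ and a leading form $\bar a\in R$. We have $\overline{ab}=\bar a\bar b$, so $B$ is a domain, and
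\begin{equation}\label{eq:bracket}
\deg[a,b]\leq\deg a+\deg b-2 .
\end{equation}
Equality holds exactly when $\{\bar a,\bar b\}\neq0$, and then $\overline{[a,b]}=\{\bar a,\bar b\}$. As $R$ contains no linear forms, $F_1B=\CC$.

Whenever $\phi\colon B\to B'$ is an isomorphism, we write
\[
d(a)=\deg\phi(a).
\]
We call $\phi$ \emph{filtered} if $d=\deg$. Either of the inequalities $d\leq\deg$ and $d\geq\deg$ implies that $\phi$ is filtered. Indeed, it gives an inclusion between $\phi(F_kB)$ and $F_kB'$, which have the same finite dimension.

\begin{defi}
Let $\alpha,\beta$ be positive rational numbers, and grade $R$ by giving $X$ weight $\alpha$ and $Y$ weight $\beta$. A \emph{weight of type $(\alpha,\beta)$} on $B$ is the degree function $w$ of an algebra filtration with $\gr_wB=R$ for this grading, such that $[\,,]$ lowers $w$ by at least $\alpha+\beta$ and induces the bracket of $R$. The leading form of $a$ with respect to $w$ is denoted by $a^w$.
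\end{defi}

For example, $\rho\deg$ is a weight of type $(\rho,\rho)$, with $a^w=\bar a$.

\subsection{The inequality}

\begin{prop}\label{prop:ineq}
Let $\phi\colon B\to B'$ be an isomorphism, and let $w$ be a weight of type $(\alpha,\beta)$ on $B$ with $d\leq w$. Suppose that $d(f)=w(f)$ for some $f\in B\setminus\CC$. Then there is a point $v\in V$ with $f^w(v)\neq0$ and the following property.

Let $H\in\CC[X,Y]$ be homogeneous for the weights $(\alpha,\beta)$, with $H(v)=0$ and $\nabla H(v)\neq0$. If $a\in B$ and $a^w=H^mu$, where $u\in\CC[X,Y]$ and $u(v)\neq0$, then
\begin{equation}\label{eq:ineq}
d(a)\geq w(a)-m(\alpha+\beta-2).
\end{equation}
\end{prop}

\begin{proof}
Since $d\leq w$, the map $\phi$ induces an algebra homomorphism $\psi\colon \gr_wB\to\gr B'$, that is, from $R$ to $R$. It sends $a^w$ to $\overline{\phi(a)}$ if $d(a)=w(a)$, and to $0$ otherwise. Choose $v'\in V$ with $\psi(f^w)(v')\neq0$. The character $g\mapsto\psi(g)(v')$ of $R$ is evaluation at some $v\in V$, because $V\to V/\Gamma$ is surjective. Then $f^w(v)\neq0$, and $a^w(v)\neq0$ implies $d(a)=w(a)$. This is the case $m=0$.

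By Euler's identity, the vector $(\alpha X(v),\beta Y(v))$ pairs to zero with $\nabla H(v)\neq0$, and to $w(f)f^w(v)\neq0$ with $\nabla f^w(v)$. The two gradients are therefore independent, so $\{f^w,H\}(v)\neq0$. For $m>0$ it follows that
\[
\{f^w,H^mu\}=H^{m-1}u_1,\qquad u_1=m\{f^w,H\}u+H\{f^w,u\},\qquad u_1(v)\neq0 .
\]
Hence $b=[f,a]$ has $b^w=H^{m-1}u_1$ and $w(b)=w(a)+w(f)-\alpha-\beta$. By \eqref{eq:bracket} in $B'$ and induction on $m$,
\[
d(a)\geq d(b)-d(f)+2\geq w(b)-(m-1)(\alpha+\beta-2)-w(f)+2=w(a)-m(\alpha+\beta-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
Choose $x_1,\dots,x_r\in B\setminus\CC$ whose leading forms generate $R$, and let $\rho=\max_i d(x_i)/\deg x_i$. Every $a\in B$ is a linear combination of monomials in the $x_i$ of degree at most $\deg a$, so $d\leq\rho\deg$. If $\rho\leq1$, then $\phi$ is filtered.

Otherwise apply Proposition \ref{prop:ineq} to $w=\rho\deg$, with $f$ an $x_i$ that attains the maximum. Since $\bar f(v)\neq0$, we have $v\neq0$. Let $H$ be a non-zero linear form vanishing at $v$. A finite subgroup of $SL(V)$ that stabilizes a line is cyclic, so in types $\mathbf D$ and $\mathbf E$ some $\Gamma$-translate $H_1$ of $H$ is not proportional to $H$.

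Given $a\neq0$, write $\bar a=H^mu$ with $u(v)\neq0$. As $\bar a$ is invariant, it is divisible by $(HH_1)^m$, so $2m\leq\deg a$. Now \eqref{eq:ineq} gives
\[
d(a)\geq\rho\deg a-2m(\rho-1)\geq\deg a ,
\]
and again $\phi$ is filtered.
\end{proof}

\section{Type A}\label{sec:A}

\subsection{Deformations and quantizations}

Let $\Gamma$ be cyclic of order $n\geq2$, so that $R=\CC[X^n,Y^n,XY]$. Here $\MM$ is the set of monic polynomials $P$ of degree $n$ whose coefficient in degree $n-1$ is zero. The algebra $B(P)$ has generators $x,y,z$ and relations
\[
[z,x]=x,\qquad[z,y]=-y,\qquad xy=P(z-t/2),\qquad yx=P(z+t/2).
\]
For $t=0$ it is commutative, with $[x,y]=-P'(z)$. For $t=1$ it is the generalized Weyl algebra of \cite{BJ,Cas}, with the generator $z$ shifted by $1/2$. The monomials $x^iz^j$ and $y^iz^j$ form a basis, and $\bar x=X^n$, $\bar y=Y^n$, $\bar z=XY$. For any isomorphism with source $B(P)$, the relations give
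\begin{equation}\label{eq:sum}
d(x)+d(y)=n\,d(z).
\end{equation}

The algebra $B(P)$ carries a weight of every type $(\alpha,\beta)$. To define it, give each basis monomial the weight of its leading form, and let $w(a)$ be the largest weight occurring in $a$. The eigenspaces of $\ad z$ grade $B(P)$ compatibly with product and bracket, and on the eigenspace with eigenvalue $i$ we have
\[
w=\tfrac{\alpha+\beta}{2}\deg+\tfrac{n(\alpha-\beta)}2\,i .
\]
So $w$ inherits the required properties from $\deg$.

We now define groups $L$, $T$ and $C$, none of which depends on $t$ or $P$. A map is recorded by listing the images of $x,y,z$. We have isomorphisms
\[
\Theta_\nu=(\nu x,\nu^{-1}y,z)\colon B(P)\to B(P),\qquad \Omega=(y,(-1)^nx,-z)\colon B(P)\to B(P^-),
\]
where $\nu\in\CC^\times$ and $P^-(z)=(-1)^nP(-z)$. Let $\fs$ be the span of $x,y,z$.

\emph{The linear group $L$.} For $n\geq3$, let $L\subset GL(\fs)$ be generated by $\Omega$ and the $\Theta_\nu$. It acts on $\MM$, with $\Theta_\nu P=P$ and $\Omega P=P^-$. For $n=2$ we have $[x,y]=-2z$, so $\fs\cong\mathfrak{sl}_2$. The algebra $B(z^2+c)$ is the quotient of $S(\fs)$ or $U(\fs)$ in which the Casimir element $\frac12(xy+yx)-z^2$ equals $c+t/4$. In this case let $L=\Aut(\fs)\cong PGL_2(\CC)$, acting trivially on $\MM$. For all $n$, each $\ell\in L$ gives a filtered isomorphism $B(P)\to B(\ell P)$.

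\emph{The triangular group $T$.} Let $T\cong y\CC[y]\rtimes\CC^\times$ be the group of substitutions
\[
y\mapsto\nu y,\qquad z\mapsto z+g(y)\qquad(\nu\in\CC^\times,\ g\in y\CC[y]).
\]
For a polynomial $h$, the derivation $\ad h(y)$ kills $y$, sends $z$ to $yh'(y)$, and sends $x$ into the subalgebra generated by $y$ and $z$. So it is locally nilpotent. Its exponentials and the $\Theta_\nu$ realize every element of $T$ as an automorphism of $B(P)$. This automorphism is unique, because $yx=P(z+t/2)$ and $B(P)$ is a domain. Thus $T$ acts on each $B(P)$, and we let it act trivially on $\MM$.

\emph{The common subgroup $C$.} Let $C\subset T$ consist of the substitutions with $g=0$ if $n\geq3$, and with $g\in\CC y$ if $n=2$. It is also a subgroup of $L$, acting in the same way on each $B(P)$. It is $\{\Theta_\nu\}$ if $n\geq3$, and the Borel subgroup stabilizing $\CC y$ if $n=2$. Note that
\begin{equation}\label{eq:LC}
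\text{if $\ell\in L\setminus C$, then $x$ has non-zero coefficient in $\ell(y)$.}
\end{equation}
For $n\geq 3$ this is clear. For $n=2$ it holds because the only nilpotent elements of $\CC y+\CC z$ are the multiples of $y$.

\subsection{Degree reduction}

In this subsection $\phi\colon B(P)\to B(P_1)$ is an isomorphism. We have $d(z)\geq2$, since $F_1=\CC$.

\begin{lemma}\label{lem:linear}
If $d(z)=2$, then $\phi$ is given by an element of $L$.
\end{lemma}

\begin{proof}
If $n=2$, the elements of degree less than $n$ are constants. If $n\geq3$, they are polynomials in $z$, and $\phi(z)=\epsilon z+\mu$ with $\epsilon\neq0$. In both cases they have zero bracket with $\phi(z)$, which $\phi(x)$ and $\phi(y)$ do not. So \eqref{eq:sum} gives $d(x)=d(y)=n$, and $\phi$ is filtered.

If $n=2$, then $\phi$ restricts to a Lie algebra automorphism of $\fs=[F_2,F_2]$. This fixes the Casimir element, so $P_1=P$ and $\phi\in L$.

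If $n\geq3$, then $\phi(x)$ and $\phi(y)$ are eigenvectors of $\ad z$ in $F_n$ with opposite non-zero eigenvalues. So one is a multiple of $x$ and the other a multiple of $y$. After composing with $\Omega$ if necessary, $\phi=(\nu x,\nu'y,z+\mu)$. The last relation gives $\nu\nu'P_1(z)=P(z+\mu)$, and the top two coefficients give $\nu\nu'=1$ and $\mu=0$. Hence $P_1=P$ and $\phi=\Theta_\nu$.
\end{proof}

\begin{prop}\label{prop:reduce}
If $d(z)>2$ and $d(x)\geq d(y)$, then $d(z-cy^k)<d(z)$ for some $c\in\CC$ and $k\geq1$.
\end{prop}

\begin{proof}
Since $d([z,y])=d(y)<d(z)+d(y)-2$, the leading forms of $\phi(z)$ and $\phi(y)$ Poisson commute. By Euler's identity, two binary forms of equal degree with zero Jacobian are proportional. It therefore suffices to show that $d(y)$ divides $d(z)$. Suppose that it does not.

Let $w$ be the weight of type $(\alpha,\beta)=(d(x)/n,\,d(y)/n)$, so $\alpha\geq\beta$. By \eqref{eq:sum}, $w$ and $d$ agree on $x,y,z$. Hence $d\leq w$ and $\alpha+\beta=d(z)>2$. Let $(r,s)$ be the smallest pair of positive integers with $r\alpha=s\beta$ and $n\mid r+s$. If $r=1$, then $d(z)=(s+1)\beta$ is a multiple of $n\beta=d(y)$. So $r\geq2$, and $r\alpha\geq\alpha+\beta$.

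Two monomials in $R$ of equal weight differ by a power of $X^r/Y^s$. Every leading form $a^w$ is therefore a multiple of a monomial times a product of binomials $X^r-\lambda Y^s$ with $\lambda\neq0$. Apply Proposition \ref{prop:ineq} with $f=z$. Both coordinates of $v$ are non-zero, so exactly one such binomial $H$ vanishes at $v$, and $\nabla H(v)\neq0$. Thus $a^w=H^mu$ with $u(v)\neq0$ and $m(\alpha+\beta)\leq mr\alpha\leq w(a)$. By \eqref{eq:ineq},
\[
d(a)\geq\frac{2\,w(a)}{\alpha+\beta}\qquad\text{for all }a\neq0 .
\]

Take $a=\phi^{-1}(z)$. Then $d(a)=2$, so $w(a)\leq\alpha+\beta=w(z)$. Moreover $w(x)>w(z)$, since $n\alpha\leq\alpha+\beta$ would force $n=2$ and $d(y)=d(z)$. Hence $a=\mu z+h(y)$ for some $\mu\in\CC$ and some polynomial $h$. As $d(y)\nmid d(z)$, we have $d(h(y))\neq d(z)$, so $\mu\neq0$ would give $d(a)\geq d(z)>2$. Therefore $a=h(y)$, and $\ad a$ is locally nilpotent. This is a contradiction, because $\ad z$ is not locally nilpotent on $B(P_1)$.
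\end{proof}

\subsection{Isomorphism groupoids (type $\mathbf A$)}

The actions of $L$ and $T$ on $\MM$, and on the disjoint union of the algebras $B(P)$, agree on $C$. They therefore extend to the amalgamated free product $G=L\ast_CT$. This gives a functor from $G\ltimes\MM$ to $\PIso$ if $t=0$, and to $\Iso$ if $t=1$, which is the identity on objects.

\begin{theorem}\label{thm:A}
For all $n\geq2$ and both values of $t$, this functor is an isomorphism of groupoids.
\end{theorem}

\begin{proof}
\emph{The functor is full.} We show that every $\phi$ comes from $G$, by induction on $d(z)$. The case $d(z)=2$ is Lemma \ref{lem:linear}. Let $d(z)>2$. Replacing $\phi$ by $\phi\,\Omega$ if necessary, which does not change $d(z)$, we may assume that $d(x)\geq d(y)$. By Proposition \ref{prop:reduce}, replacing $\phi$ by $\phi\tau$ for a suitable $\tau\in T$ lowers $d(z)$.

\emph{The functor is faithful.} The group $L$ acts faithfully on $\fs$, so it suffices to show that no element of $G\setminus L$ gives a filtered isomorphism. Call an isomorphism $\phi$ \emph{heavy} if $d(x)>d(y)$. Filtered isomorphisms are not heavy. We make two observations.

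(a) \emph{If $\phi$ is not heavy and $\tau\in T\setminus C$, then $\phi\tau$ is heavy.} Write $\tau(z)=z+g(y)$, and let $k$ be the degree of the polynomial $g$, so that $nk>2$. By \eqref{eq:sum}, $d(y)\geq nd(z)/2$, whence $k\,d(y)>d(z)$. So $\phi\tau(z)$ has degree $k\,d(y)$, while $\phi\tau(y)$ has degree $d(y)$. By \eqref{eq:sum} again, $\phi\tau(x)$ has degree $(nk-1)d(y)>d(y)$.

(b) \emph{If $\phi$ is heavy and $\ell\in L\setminus C$, then $\phi\ell$ is not heavy.} By \eqref{eq:sum}, $d(x)$ exceeds both $d(y)$ and $d(z)$. So \eqref{eq:LC} gives $d(\ell(y))=d(x)\geq d(\ell(x))$.

Every element of $G\setminus L$ can be written as $\ell_0\tau_1\ell_1\cdots\tau_j\ell_j$ with $j\geq1$, $\tau_i\in T\setminus C$, $\ell_i\in L$, and $\ell_i\notin C$ for $0<i<j$. Start from $\ell_0$ and apply (a) and (b) alternately. This shows that $\ell_0\tau_1\cdots\tau_j$ is heavy, hence not filtered. The same is true of its composite with the filtered isomorphism $\ell_j$.
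\end{proof}

\begin{rem}
The stabilizer of $P$ is $G$ if $P^-=P$. Otherwise it is the subgroup $T\ast_C\Omega T\Omega^{-1}$, of index two. These are the amalgams found in \cite{Cas}.
\end{rem}

\section{Type D}\label{sec:D}

\subsection{Deformations and quantizations}

Let $n\geq4$. Here $R\cong\CC[x,y,z]/(x^{n-1}+xy^2+z^2)$, where $x,y,z$ have degrees $4$, $2n-4$, $2n-2$. The set $\MM$ consists of the pairs $(Q,\gamma)$ with $Q$ monic of degree $n-1$ and $\gamma\in\CC$. Put $\widetilde Q(x)=Q(x)-tnx$. The algebra $B(Q,\gamma)$ has generators $x,y,z$ and relations
\begin{gather}
[x,y]=2z,\qquad[x,z]=-2xy+2tz+\gamma,\qquad[y,z]=y^2+P(x),\label{eq:D1}\\
\widetilde Q(x)+xy^2+z^2-2t\,zy-\gamma y=0.\label{eq:D2}
\end{gather}
For $t=0$ it is commutative and $P=Q'$. For $t=1$, the polynomial $P$ is determined by
\begin{equation}\label{eq:PQ}
\widetilde Q(s-s^2)-\widetilde Q(-s-s^2)=(s-1)P(s-s^2)+(s+1)P(-s-s^2),
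\end{equation}
and $B(Q,\gamma)$ is the quantization $D(\widetilde Q,\gamma)$ of \cite[Definition 1.5]{Lev}. The shift from $Q$ to $\widetilde Q$ is the parametrization used in \cite{Cas}.\footnote{The product $zy$ in \eqref{eq:D2} is printed as $yz$ in \cite{Cas}, where the algebra is identified with Levy's. We follow \cite{Lev}.} The monomials $x^iy^j$ and $x^iy^jz$ form a basis.

The relations show that $\sigma=(x,-y,-z)$ is an isomorphism $B(Q,\gamma)\to B(Q,-\gamma)$. For $n\geq5$ we let $G=\ZZ/2\ZZ$, generated by $\sigma$.

For $n=4$ there is more symmetry. To exhibit it, we write the relations in terms of a potential, in the spirit of \cite{EG}. Let $Q=x^3+ax^2+bx+c$ and put
\[
\kappa=\frac{a+4t}6,\qquad u=x+\kappa,\qquad p=b-\frac{a^2}4,\qquad q=c-\frac{ap}6 .
\]
Solving \eqref{eq:PQ} when $t=1$, we find for both values of $t$ that
\begin{align*}
P(x)&=3x^2+(2a+8t)x+b+t(2a+4)=3u^2+6\kappa u+p,\\
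\widetilde Q(x)&=u^3+(3\kappa-4t)u^2+(p-4t\kappa)u+\widetilde Q(-\kappa).
\end{align*}
Consider the commutative polynomials
\[
K=u^3+uy^2,\qquad N=3u^2-y^2,\qquad\Lambda=pu-\gamma y,\qquad\Psi=K+\kappa N+\Lambda .
\]
Let $\Sym\colon\CC[u,y]\to B(Q,\gamma)$ average each monomial over all orderings of its factors. The relation $[u,y]=2z$ gives
\[
uy-tz=\Sym(uy),\qquad uy^2-2t\,zy=\Sym(uy^2)+\tfrac{2t}3[y,z].
\]
Substituting, we turn \eqref{eq:D1} and \eqref{eq:D2} into
\begin{equation}\label{eq:D4}
\begin{gathered}
{[u,y]}=2z,\qquad[u,z]=-\Sym(\Psi_y),\qquad[y,z]=\Sym(\Psi_u),\\
z^2+\Sym\big(K+\tfrac a6N+\Lambda\big)+q+e=0,
\end{gathered}
\end{equation}
where $e=-\kappa^3+a\kappa^2-(a^2/4-4t)\kappa$ depends only on $a$ and $t$. We take $(a,q,\Lambda)$ as coordinates on $\MM$. This change of coordinates does not involve $t$.

The linear forms $l_1=-2u$, $l_2=u+iy$, $l_3=u-iy$ have sum zero, and
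\[
K=-\tfrac12\,l_1l_2l_3,\qquad N=\tfrac12\,(l_1^2+l_2^2+l_3^2).
\]
Let $G=S_3$ act on $\CC u+\CC y$ by permuting the $l_i$. It fixes $K$ and $N$. Let it act on $\MM$ by $\pi(a,q,\Lambda)=(a,q,\pi\Lambda)$.

\begin{lemma}\label{lem:S3}
For $n=4$ and $\pi\in S_3$, the assignment $u\mapsto\pi u$, $y\mapsto\pi y$, $z\mapsto\det(\pi)z$ defines an isomorphism $B(a,q,\Lambda)\to B(a,q,\pi\Lambda)$.
\end{lemma}

\begin{proof}
The potential of the target is $\pi\Psi$, the map $\Sym$ commutes with linear substitutions, and $\det\pi=\pm1$. So the first and last relations in \eqref{eq:D4} are preserved. The other two say that $[l,z]=\Sym J(\Psi,l)$ for all $l\in\CC u+\CC y$, where $J(\Psi,l)=\Psi_ul_y-\Psi_yl_u$. They are preserved because $J(\pi\Psi,\pi l)=\det(\pi)\,\pi J(\Psi,l)$. The inverse is given by $\pi^{-1}$.
\end{proof}

The transposition of $l_2$ and $l_3$ gives $\sigma$. The $3$-cycles give the isomorphisms of order three found in \cite{Lev,Cas}.

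\subsection{Isomorphism groupoids (type $\mathbf D$)}

\begin{lemma}\label{lem:tri}
Let $n\geq 4$, and let $\phi\colon B(Q,\gamma)\to B(Q_1,\gamma_1)$ be an isomorphism with $\phi(x)=\lambda x+\lambda_0$ and $\phi(y)=\mu y+h(x)$, where $\lambda,\lambda_0,\mu\in\CC$ and $h$ is a polynomial. Then $\phi$ is $\id$ or $\sigma$.
\end{lemma}

\begin{proof}
The first relation in \eqref{eq:D1} gives $\phi(z)=\lambda\mu z$, so $\lambda\mu\neq0$. The second gives
\[
\lambda^2\mu\,(-2xy+2tz+\gamma_1)=-2(\lambda x+\lambda_0)(\mu y+h(x))+2t\lambda\mu z+\gamma .
\]
The coefficients of $xy$ and $y$ show that $\lambda=1$ and $\lambda_0=0$. The remaining terms show that $h=0$ and $\gamma=\mu\gamma_1$. Now \eqref{eq:D2} gives $\widetilde Q=\mu^2\widetilde Q_1$. Both polynomials are monic, so $\mu=\pm1$ and $Q_1=Q$.
\end{proof}

We have constructed a functor from $G\ltimes\MM$ to $\PIso$ if $t=0$, and to $\Iso$ if $t=1$. It is the identity on objects, and neither $G$ nor its action on $\MM$ depends on $t$.

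\begin{theorem}\label{thm:D}
For all $n\geq4$ and both values of $t$, this functor is an isomorphism of groupoids.
\end{theorem}

\begin{proof}
The functor is faithful, since distinct elements of $G$ act differently on $R$. To see that it is full, let $\phi$ be any isomorphism. It is filtered by Theorem \ref{filtered}.

If $n\geq5$, then $F_4=\CC+\CC x$ and $F_{2n-4}\subset\CC y+\CC[x]$, so Lemma \ref{lem:tri} applies.

If $n=4$, then $F_4=\CC+\CC u+\CC y$. The map $\gr\phi$ acts on the degree $4$ part of $R$ by some $g\in GL_2(\CC)$, and it multiplies $\bar z$ by a scalar. Since $K=-\bar z^2$ in $R$, the cubic $gK$ is a multiple of $K$. Hence $g$ permutes the three lines $\CC l_i$. After composing $\phi$ with an element of $S_3$, we may assume that $g$ preserves each of them. Then $g$ is a scalar, and Lemma \ref{lem:tri} applies again.
\end{proof}

This completes the proof of Theorem \ref{main}.

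\subsection*{Final remarks}

Theorem \ref{filtered} needs no presentation of the algebras, so it reduces type $\mathbf E$ to a question about filtered isomorphisms. That question is answered by the following published results. Let $\Gamma$ be of type $\mathbf E$, with Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Let $G$ be the group of graded Poisson automorphisms of $R$. It is the finite group $N_{SL(V)}(\Gamma)/\Gamma$ by \cite[Lemma 3.20]{Los}.
\begin{enumerate}
\item[(i)] For each $t\in\{0,1\}$, the pairs $(B,\iota\colon\gr B\xrightarrow{\sim}R)$ are classified by $\MM=\mathfrak h/W$, up to filtered isomorphisms compatible with $\iota$. See \cite{Nam} and \cite[Theorem 3.4]{Los}.
\item[(ii)] The two actions of $G$ on $\MM$ obtained by replacing $\iota$ with $g\circ\iota$, one for each $t$, coincide. See \cite[Proposition 3.21 and Corollary 3.22]{Los}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{typeE}]
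By Theorem \ref{filtered} and (i), the assignment $\phi\mapsto\gr\phi$ is a full functor from $\PIso$, respectively $\Iso$, to $G\ltimes\MM$. It is the identity on objects, and by (ii) the two targets are the same. It remains to prove faithfulness.

Suppose that $\phi\neq\id$ is an automorphism with $\gr\phi=\id$. Let $k\geq1$ be maximal such that $(\phi-\id)F_j\subset F_{j-k}$ for all $j$. Then $\phi-\id$ induces a non-zero derivation of $R$ of degree $-k$. Since $\Gamma$ acts freely on $V\setminus\{0\}$, this derivation lifts to an invariant vector field on $V\setminus\{0\}$, which extends to $V$. A polynomial vector field of negative degree is constant, and $\Gamma$ fixes no non-zero vector. This is a contradiction.
\end{proof}

\end{document}
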